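\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[KMS weights by first returns]{Prescribing the KMS weights of a graph
$C^*$-algebra by first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The paper gives a short proof of Thomsen's theorems on the structures of
KMS weights that can be realized by the gauge action on the $C^*$-algebra
of a strongly connected graph with at most countably many exits. All KMS
weights of the realizing graphs are read off from one linear equation at a
base vertex, and one construction covers the recurrent, the transient and
the row-finite cases.
\end{abstract}

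\section{Introduction}

It has been known since the work of Bratteli, Elliott and Kishimoto,
\cite{BEK}, that the KMS states of a flow on a simple $C^*$-algebra can
vary with the inverse temperature in an almost arbitrary way. Nothing of
this is seen in the gauge action of a finite strongly connected graph,
which has a single KMS state, \cite{EFW}. Thomsen showed in \cite{Th2} that
infinite graphs behave very differently: each of countably many ways to
leave the graph can be made to carry a KMS weight on an interval of inverse
temperatures chosen in advance. We give here a direct proof of this result.

Let $G$ be a countable strongly connected directed graph, and let $a(n)$ be
the number of loops of length $n$ at a vertex $o$. The \emph{Gurevich
entropy} is $h(G)=\limsup_n \frac1n\log a(n)$. The graph is
\emph{recurrent} if $\sum_n a(n)e^{-nh(G)}=\infty$ and \emph{transient}
otherwise. An \emph{exit path} is a sequence $(t_k)_{k\geq 0}$ of vertices,
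each joined by an edge to the next, in which no vertex occurs infinitely
often. An \emph{exit} is a class of exit paths, two of them being
identified when they agree after removal of finite initial segments. A KMS
weight for the gauge action on $C^*(G)$ comes from a measure on the set of
paths that are infinite or end at an infinite emitter. The weight is called
\emph{harmonic} if the measure is concentrated on the infinite paths, and a
\emph{boundary} weight if it is concentrated on the finite ones.

The following are Theorems 1.1 and 1.2 of \cite{Th2}. In both,
$h\in\,]0,\infty[$ and $N\in\{1,2,\dots\}\cup\{\infty\}$ are arbitrary.
Intervals may be empty, degenerate or unbounded, and a family of intervals
may have repetitions.

\begin{thm}\label{rec}
Let $\mathbb I$ be an at most countable family of intervals in
$]h,\infty[$. There exists a strongly connected recurrent graph $G$ with
$h(G)=h$, with exactly $N$ infinite emitters and with its exits indexed by
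$\mathbb I$, such that the gauge action on $C^*(G)$ has the following
properties.
\begin{enumerate}
\item[$\bullet$] When $\beta>h$, the extremal rays of $\beta$-KMS weights
are one boundary ray for each infinite emitter and one harmonic ray for
each $I\in\mathbb I$ containing $\beta$.
\item[$\bullet$] When $\beta=h$, there is exactly one ray of $\beta$-KMS
weights, and it is harmonic.
\end{enumerate}
\end{thm}

\begin{thm}\label{trans}
Let $\mathbb I$ be an at most countable family of intervals in
$[h,\infty[$. There exists a strongly connected transient graph $G$ with
$h(G)=h$, with exactly $N$ infinite emitters and with its exits indexed by
$\mathbb I$, such that for every $\beta\geq h$ the extremal rays of
$\beta$-KMS weights for the gauge action are one boundary ray for each
infinite emitter and one harmonic ray for each $I\in\mathbb I$ containing
$\beta$.
\end{thm}

For row-finite graphs one of the intervals has to be as large as possible.
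The next statement combines Theorems 7.1 and 7.2 of \cite{Th2}.

\begin{thm}\label{row}
Theorem \ref{rec} holds with $N=0$ if $]h,\infty[$ belongs to $\mathbb I$,
and Theorem \ref{trans} holds with $N=0$ if $[h,\infty[$ belongs to
$\mathbb I$.
\end{thm}

The proofs in \cite{Th2} start from a description of the KMS weights of all
graphs with countably many exits. This uses a Riesz decomposition, a
dichotomy between conservative and dissipative measures, a uniqueness
theorem of Vere-Jones and a study of exit measures. Two different
constructions are then tuned by lemmas on series and analysed by counting
paths. We use none of this. After subtracting the contribution of the paths
that return to $o$, the equations for a KMS weight on our graphs are solved
by inspection at all other vertices. What remains is the equation at $o$,
\begin{equation}\label{main}
(1-L(x))\,\psi_o \;=\; d_0+x\sum_i d_i+\sum_j c_j\Phi_j(x),
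\qquad x=e^{-\beta}.
\end{equation}
Here $L$ counts the first returns to $o$. There is one non-negative
parameter $d_0,d_1,\dots$ for each infinite emitter and one, $c_j$, for
each exit, and $\Phi_j$ is a Laurent series that can be prescribed up to a
series converging for all $x>0$. Theorems \ref{rec} and \ref{trans} are the
cases $L(e^{-h})=1$ and $L(e^{-h})<1$ of \eqref{main}. Theorem \ref{row}
follows by turning the infinite emitter $o$ into an exit. The only results
we quote are the groupoid model of \cite{Pa} and the correspondence between
weights and measures from \cite{Th1}, which are also the starting point of
\cite{Th2}.

Several ingredients are borrowed. The shape of our graphs, with an exit
entered by short and long paths and left by very long ones, is that of
\cite{Th2}. Lemma \ref{vectors} is the gauge case of Theorem 2.7 there; we
reprove it by letting the Markov chain used in \cite{Th2} stop. The
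decomposition by first returns is classical, cf.\ \cite{V}. The closest
relative of our use of it is the reduction for harmonic vectors in Section
5 of \cite{Th3}, where a vertex is made into a source and return paths are
added. Ruette, \cite{Ru}, added loops to make a transient graph recurrent
without changing the entropy. The passage to row-finite graphs is the
addition of a tail of Drinen and Tomforde, \cite{DT}, arranged so as to
preserve lengths.

The three theorems are proved in Sections \ref{sec2}--\ref{sec4}. For
completeness, an appendix proves the converse from \cite{Th2}, that no
other structures occur. It is not used elsewhere.

\section{KMS weights and first returns}\label{sec2}

In this section $G$ is a countable strongly connected graph with at least
one edge. Its vertex set is $V$, and $s$ and $r$ are the source and range
maps. We fix $\beta\in\mathbb R$ and write $x=e^{-\beta}$.

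\subsection{Weights and measures}

Let $\Omega$ consist of the infinite paths and the finite paths that end at
an infinite emitter, vertices being paths of length $0$. For a finite path
$\mu$, of length $|\mu|$, let $Z(\mu)$ be the set of paths in $\Omega$ that
begin with $\mu$. These sets are compact and open, and they generate the
Borel sets of $\Omega$. A \emph{$\beta$-KMS measure} is a Borel measure $m$
on $\Omega$, finite on every $Z(v)$, such that
\begin{equation}\label{conf}
m(eB)=x\,m(B)
\end{equation}
for all edges $e$ and all Borel sets $B\subseteq Z(r(e))$.

By \cite{Pa}, $C^*(G)$ is the reduced $C^*$-algebra of the second countable
locally compact Hausdorff \'etale groupoid of triples
$(\mu y,|\mu|-|\nu|,\nu y)$, whose unit space is $\Omega$. The gauge action
is induced by the homomorphism $c(y,k,z)=k$, and $\ker c$ is open and has
trivial isotropy. Let $P:C^*(G)\to C_0(\Omega)$ be the canonical
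conditional expectation. Under these conditions on $c$, Corollary 2.3 of
\cite{Th1} states that
\[
m\mapsto\varphi_m=\int_\Omega P(\,\cdot\,)\,dm
\]
is a bijection onto the $\beta$-KMS weights from the non-zero regular Borel
measures such that $m(s(W))=\int_{r(W)}e^{\beta c\circ (r|_W)^{-1}}dm$ for
all open bisections $W$. These are exactly the non-zero $\beta$-KMS
measures. Indeed, $W=\{(ey,1,y):y\in B\}$ gives \eqref{conf} for open $B$,
hence for Borel $B$. Conversely, an open bisection is a countable disjoint
union of sets $\{(\mu y,|\mu|-|\nu|,\nu y):y\in B\}$ with $B$ Borel, and
for such a set both sides equal $x^{|\nu|}m(B)$ by \eqref{conf}.

We have $\varphi_m\leq\varphi_{m'}$ if and only if $m\leq m'$, and then
$m'-m$ is a $\beta$-KMS measure. So the extremal rays of weights are the
extremal rays of the cone of $\beta$-KMS measures. Call a Borel set
$Y\subseteq\Omega$ \emph{invariant} if $y\in Y\Leftrightarrow ey\in Y$
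whenever $ey$ is defined. Restriction to $Y$ preserves \eqref{conf}, so
\emph{an extremal measure is concentrated on every invariant set of
positive measure}. In particular, it is either harmonic or a boundary
measure.

\subsection{Measures and vectors}

For $\psi:V\to[0,\infty]$ set
\[
(T\psi)_v=x\sum_{s(e)=v}\psi_{r(e)} .
\]
A vector $\psi\in[0,\infty[^V$ is \emph{almost harmonic at $v$} if
$(T\psi)_v\leq\psi_v$, with equality unless $v$ is an infinite emitter. It
is \emph{almost harmonic} if this holds at all vertices. Such a vector is
either zero or strictly positive, since $\psi_v=0$ forces $\psi$ to vanish
at all successors of $v$.

\begin{lemma}\label{vectors}
The formula $\psi_v=m(Z(v))$ defines an affine bijection from the
$\beta$-KMS measures onto the almost harmonic vectors. The measure $m$ is
harmonic if and only if $T\psi=\psi$.
\end{lemma}

\begin{proof}
By \eqref{conf}, $m(Z(\mu))=x^{|\mu|}\psi_{r(\mu)}$. This determines $m$,
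since any two of the sets $Z(\mu)$ are nested or disjoint. The set $Z(v)$
is the disjoint union of the $Z(e)$ with $s(e)=v$ and, if $v$ is an
infinite emitter, the point $v$. Hence $\psi$ is almost harmonic, and
$m(\{v\})=(\psi-T\psi)_v$ at infinite emitters. The last assertion follows
because $m(\{\mu\})=x^{|\mu|}m(\{r(\mu)\})$ for the countably many finite
paths $\mu\in\Omega$.

Let $\psi\neq0$ be almost harmonic. Consider the random walk which at a
vertex $v$ takes an edge $e\in s^{-1}(v)$ with probability
$x\psi_{r(e)}/\psi_v$ and stops with the remaining probability. It can only
stop at an infinite emitter, so when started at $v$ its trajectory has a
law $\Pr_v$ on $Z(v)$. The measure $m=\sum_v\psi_v\Pr_v$ has
$m(Z(v))=\psi_v$, and \eqref{conf} is the Markov property.
\end{proof}

\subsection{First returns}

Fix a vertex $o$. A \emph{first return} is a loop at $o$ of positive length
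which meets $o$ only at its two ends. Let $L(x)=\sum_\mu x^{|\mu|}$, summed
over the first returns. Every loop at $o$ factors uniquely into first
returns, so
\begin{equation}\label{renewal}
\sum_{n\geq0}a(n)x^n=\sum_{k\geq0}L(x)^k .
\end{equation}
Call $g\in[0,\infty[^V$ \emph{reduced} if $g_o=0$, $(Tg)_o<\infty$ and $g$
is almost harmonic at all $v\neq o$.

\begin{lemma}\label{first}
\begin{enumerate}
\item[1)] If $L(x)>1$, the only almost harmonic vector is $0$.
\item[2)] If $L(x)=1$, there is exactly one ray of non-zero almost harmonic
vectors, and they satisfy $T\psi=\psi$.
\item[3)] If $L(x)<1$, the almost harmonic vectors $\psi$ are in affine
bijection with the pairs $(d,g)$, where $g$ is reduced, $d\geq0$, and $d=0$
unless $o$ is an infinite emitter. Moreover, $\psi\geq g$, and $\psi-T\psi$
equals $d$ at $o$ and $g-Tg$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_v=\sum_\mu x^{|\mu|}$, summed over the paths from $v$ to $o$ that
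meet $o$ only at their last vertex. Thus $f_o=1$, and splitting off the
first edge gives
\[
(Tf)_v=f_v\quad(v\neq o),\qquad (Tf)_o=L(x).
\]
Let $\psi$ be almost harmonic, and let $f^n$ be the part of $f$ that comes
from paths of length at most $n$. Then $\psi\geq\psi_of^0$, and
$\psi\geq\psi_of^n$ implies
$\psi_v\geq(T\psi)_v\geq\psi_of^{n+1}_v$ for $v\neq o$. Hence
$\psi\geq\psi_of$. Therefore $\psi_o\geq(T\psi)_o\geq L(x)\psi_o$, which
proves 1).

Assume $L(x)\leq1$. Then $f$ is finite, because $x^{|\nu|}f_v\leq L(x)$
when $\nu$ is a shortest path from $o$ to $v\neq o$. The vector
$g=\psi-\psi_of$ is reduced, $g-Tg=\psi-T\psi$ away from $o$, and
$d=(\psi-T\psi)_o$ satisfies
\begin{equation}\label{base}
(1-L(x))\,\psi_o=d+(Tg)_o .
\end{equation}
If $L(x)=1$, then $Tf=f$ and $(Tg)_o=0$. So $g$ is almost harmonic and
vanishes at $o$, whence $g=0$. This is 2). If $L(x)<1$, the map
$\psi\mapsto(d,g)$ has the inverse
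$(d,g)\mapsto g+(1-L(x))^{-1}(d+(Tg)_o)f$, which proves 3).
\end{proof}

\section{Graphs with prescribed exits and infinite emitters}\label{sec3}

\subsection{The construction}\label{constr}

Write $\mathbb I=(I_j)_{j\in J}$ with $J\subseteq\{1,2,\dots\}$, and set
$\rho=e^{-h}$. To \emph{attach a path} of length $\ell$ from $v$ to $w$
means to join $v$ to $w$ by $\ell$ new edges through $\ell-1$ new vertices.

\smallskip\noindent\emph{Step 1: Roads and entrances.}
Start with a vertex $o$, vertices $w_i$ for $1\leq i<N$, and an edge from
$o$ to each $w_i$. For each $j\in J$ do the following. Let
$a\leq b\leq\infty$ be the endpoints of $I_j$, the empty interval being
written $]h,h[$, and set
\[
p_n=\begin{cases}n^{-2}e^{na},&a\in I_j,\\ e^{na},&a\notin I_j,\end{cases}
\qquad
q_n=\begin{cases}n^{-2}e^{-nb},&b\in I_j,\\ e^{-nb},&b\notin I_j,\end{cases}
\]
with $q_n=0$ if $b=\infty$. Then $\sum_n(p_nx^n+q_nx^{-n})$ converges
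exactly when $\beta\in I_j$. Add the \emph{$j$-th road}, consisting of new
vertices $t^j_n$, $n\geq2j$, with $n+1$ edges from $t^j_n$ to $t^j_{n+1}$.
For each $n\geq j$ attach $\lceil(2n)!\,p_n\rceil$ paths of length $3n$ and
$\lceil(2n)!\,q_n\rceil$ paths of length $n$ from $o$ to $t^j_{2n}$. In the
picture, wavy arrows are labelled by lengths and straight arrows by
multiplicities.
\[
\xymatrix{
& & o \ar@{~>}@/_1pc/[d]_{n} \ar@{~>}@/^1pc/[d]^{3n} & & \\
\cdots \ar[r] & t^j_{2n-1} \ar[r]_{2n} & t^j_{2n} \ar[r]_{2n+1}
& t^j_{2n+1} \ar[r] & \cdots }
\]
These paths and the edges from $o$ to the $w_i$ are the \emph{entrances}.
Put
\[
\Phi_j(x)=\sum_{n\geq j}
\frac{\lceil(2n)!\,p_n\rceil\,x^{3n}+\lceil(2n)!\,q_n\rceil\,x^{n}}
{(2n)!\,x^{2n}} .
\]
The rounding adds at most $\sum_n(x^n+x^{-n})/(2n)!<\infty$ to the sum, so
\begin{equation}\label{Phi}
\Phi_j(x)<\infty\quad\Longleftrightarrow\quad\beta\in I_j .
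\end{equation}

\smallskip\noindent\emph{Step 2: Return paths.}
Make a list $u_1,u_2,\dots$, possibly empty, in which every road vertex
occurs once and every $w_i$ infinitely often. In the graph from Step 1 the
number $M_k$ of paths from $o$ to $u_k$ is finite. Attach a path from $u_k$
to $o$ of a length $\ell_k$ with $M_k\rho^{\ell_k}\leq2^{-k-1}$. A first
return is now one of these $M_k$ paths followed by the $k$-th return path,
for some $k$. Hence $L(\rho)\leq\frac12$ at this stage.

\smallskip\noindent\emph{Step 3: Loops.}
For each $n\geq1$ attach $\lfloor\rho^{-n}/(4n^2)\rfloor$ loops of length
$n$ at $o$. Now $L(\rho)\leq\frac12+\frac{\pi^2}{24}<1$, while
$L(x)=\infty$ for $x>\rho$. This is the graph for Theorem \ref{trans}.

For Theorem \ref{rec}, let $\delta=1-L(\rho)$ and choose integers
$k_1,k_2,\dots\geq0$, each in turn as large as possible subject to
$\sum_{i\leq n}k_i\rho^i\leq\delta$. The $n$-th remainder is less than
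$\rho^n$, so $\sum_nk_n\rho^n=\delta$. Attach $k_n$ more loops of length
$n$ at $o$, for each $n$. Then $L(\rho)=1$.

\subsection{Proof of Theorems \ref{rec} and \ref{trans}}\label{proofs}

Let $G$ be either of the two graphs. Every vertex lies on a loop at $o$, so
$G$ is strongly connected. Its infinite emitters are $o$ and the $w_i$,
which makes $N$ in all. A path that eventually avoids $o$ eventually avoids
the $w_i$, the return paths and the attached loops, so it ends up following
one road. Hence the exits are given by the roads, one for each $j\in J$.
Since $L(x)<1$ for $x<\rho$ and $L(x)=\infty$ for $x>\rho$,
\eqref{renewal} shows that $h(G)=h$, and that $G$ is recurrent when
$L(\rho)=1$ and transient when $L(\rho)<1$.

The case $\beta=h$ of Theorem \ref{rec} is 2) of Lemma \ref{first}, together
with Lemma \ref{vectors}. In all other cases of the two theorems $L(x)<1$,
and we must find the reduced vectors $g$. The conditions at the vertices
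$v\neq o$ say exactly the following.
\begin{enumerate}
\item[$\bullet$] Inside an attached path, the value $k$ steps before the
end is $x^k$ times the value at the end. As $g_o=0$, $g$ vanishes inside
the return paths and the attached loops. An entrance of length $\ell$
ending at $v$ contributes $x^\ell g_v$ to $(Tg)_o$.
\item[$\bullet$] At $w_i$ we have $(Tg)_{w_i}=0$, and $d_i=g_{w_i}$ is an
arbitrary non-negative number.
\item[$\bullet$] On the $j$-th road $g_{t^j_n}=(n+1)x\,g_{t^j_{n+1}}$. That
is, $g_{t^j_n}=c_j/(n!\,x^n)$ with $c_j\geq0$ arbitrary.
\end{enumerate}
Summing over the entrances, with $0\cdot\infty=0$, gives
\[
(Tg)_o=x\sum_id_i+\sum_jc_j\Phi_j(x),
\]
so that \eqref{base} is the equation \eqref{main}, with $d_0=d$. By Lemma
\ref{vectors} and 3) of Lemma \ref{first}, the cone of $\beta$-KMS measures
is affinely isomorphic to
\[
\Big\{\big(d_0,(d_i)_{1\leq i<N},(c_j)_{j\in J}\big)\geq0\ :\
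x\sum_id_i+\sum_jc_j\Phi_j(x)<\infty\Big\}.
\]
The extremal rays of this cone are the coordinate half-axes it contains.
By \eqref{Phi}, these are one for each of $d_0,d_1,\dots$ and one for each
$j$ with $\beta\in I_j$. The numbers $d_0,d_1,\dots$ are the values of
$\psi-T\psi$ at the infinite emitters $o,w_1,\dots$. By Lemma
\ref{vectors}, the rays of the $c_j$ are therefore harmonic. The others are
not, and being extremal they are boundary rays. \qed

\smallskip

The ray of $c_j$ is carried by the $j$-th exit, as one would expect. The
paths that start at $t^j_n$ and stay on the road have measure
$\lim_k\frac{k!}{n!}x^{k-n}\psi_{t^j_k}\geq c_j/(n!\,x^n)>0$. By
extremality the measure is concentrated on the invariant set of paths that
eventually follow this road.

\section{The row-finite case}\label{sec4}

\emph{Proof of Theorem \ref{row}:}
Remove one copy of the maximal interval $I_0$ from $\mathbb I$, and apply
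Section \ref{constr} to the remaining intervals with $N=1$. Call the
entrances and the attached loops of the resulting graph $G$ its
\emph{spokes}. There are spokes of arbitrarily large length, but only
finitely many of each length, because the entrances to the $j$-th road have
length at least $j$. Delete the edges and interior vertices of all spokes,
and add a new road
\[
o=b_0\longrightarrow b_1\longrightarrow b_2\longrightarrow\cdots
\]
with single edges. For each spoke $\mu$ add one edge from $b_{|\mu|-1}$ to
$r(\mu)$.

The new graph $G'$ is row-finite and strongly connected. Its exits are
those of $G$ and the new road, which we assign to $I_0$. The first returns
in $G$ and $G'$ correspond bijectively and have the same lengths. So $G'$
has the same series $L$ as $G$, and hence the same entropy and the same
recurrence type. The case $L(x)=1$ is again 2) of Lemma \ref{first}.

Let $L(x)<1$, that is, $\beta\in I_0$. As before, a reduced vector $g$ on
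$G'$ vanishes inside the return paths and is given by constants $c_j$ on
the old roads. The equations at $b_1,b_2,\dots$ say that
\[
(Tg)_o=x^ng_{b_n}+\sum_{|\mu|\leq n}x^{|\mu|}g_{r(\mu)}
\qquad\text{for all }n\geq1,
\]
where $\mu$ runs through the spokes. Their non-negative solutions exist if
and only if $\sum_\mu x^{|\mu|}g_{r(\mu)}=\sum_jc_j\Phi_j(x)$ is finite,
and they are then given by
\[
x^ng_{b_n}=c_0+\sum_{|\mu|>n}x^{|\mu|}g_{r(\mu)},\qquad c_0\geq0 .
\]
Since $o$ is no longer an infinite emitter, $d=0$ in Lemma \ref{first}. The
cone of $\beta$-KMS measures is therefore the cone from Section
\ref{proofs}, with $c_0$ in the place of $d_0$. It has one extremal ray for
$I_0$ and one for each other interval containing $\beta$. All are harmonic,
as $\Omega$ contains no finite paths. \qed

\section{Appendix: The converse}

We show that the three theorems list all the structures that occur for
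infinite graphs with countably many exits and finite positive entropy. The
two propositions below are the gauge case of Theorem 5.7 in \cite{Th2} and
the consequence drawn there from Theorem 9.1. The arguments are shortened
versions of Thomsen's.

Let $G$ be strongly connected with $h(G)<\infty$ and at most countably many
exits. By \eqref{renewal} and monotone convergence, $L(x)>1$ when
$\beta<h(G)$, and $L(x)=1$ when $\beta=h(G)$ and $G$ is recurrent. Lemma
\ref{first} settles these cases. The remaining $\beta$ form a half-line $R$
on which $L(x)<1$. For $\beta\in R$, strong connectivity and
\eqref{renewal} imply that the sum $\Gamma(v,w)=\sum_\mu x^{|\mu|}$ over
all paths from $v$ to $w$ is finite.

For an exit path $t$, let $\tau_k$ be $x^k$ times the number of paths with
vertex sequence $t_0,\dots,t_k$. The quotients $\Gamma(v,t_k)/\tau_k$ do
not decrease with $k$. Let $K_v$ be their limit, and let $I_t$ be the set
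of $\beta\in R$ for which all $K_v$ are finite. Each quotient is a convex
function of $\beta$, so $I_t$ is an interval.

\begin{prop}
For $\beta\in R$, the extremal rays of $\beta$-KMS weights are one boundary
ray for each infinite emitter and one harmonic ray for each exit $t$ with
$\beta\in I_t$.
\end{prop}

\begin{proof}
Let $m$ be a $\beta$-KMS measure with vector $\psi$. The integral over
$Z(v)$ of the number of visits to $w$ is $\Gamma(v,w)\psi_w<\infty$. So $m$
is concentrated on a countable disjoint union of invariant sets: the sets
$\Omega_w$ of paths ending at an infinite emitter $w$, and the sets
$\Omega_t$ of paths whose vertex sequence belongs to an exit $t$. It
suffices to show that each of them carries at most one ray of $\beta$-KMS
measures, and to decide when it carries one. By \eqref{conf}, $\Omega_w$
carries exactly the multiples of $\sum_{r(\mu)=w}x^{|\mu|}\delta_\mu$.

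Let $X_k$ be the set of paths with vertex sequence $t_k,t_{k+1},\dots$, so
that $m(X_0)=\tau_km(X_k)$. The sets $\mu X_k$, with $\mu$ a path from $v$
to $t_k$, are disjoint because $t$ is not eventually periodic. Their union
increases with $k$ to $Z(v)\cap\Omega_t$. Hence
$m(Z(v)\cap\Omega_t)=m(X_0)K_v$. By Lemma \ref{vectors}, $\Omega_t$ carries
at most one ray, and none unless $K$ is finite. If $K$ is finite, then
$TK=K$ by monotone convergence, since $T\Gamma(\cdot,t_k)$ and
$\Gamma(\cdot,t_k)$ differ only at $t_k$. The measure of $K$ gives $X_0$
the mass $\lim_k\tau_kK_{t_k}\geq1$, so its restriction to $\Omega_t$ is
non-zero.
\end{proof}

\begin{prop}
If $G$ is infinite and row-finite, then $I_t=R$ for some exit $t$.
\end{prop}

\begin{proof}
Let $B_n$ be the finite set of vertices at distance at most $n$ from $o$.
The exit paths $\xi$ in which each $\xi_n$ has distance $n$ from $o$ form a
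non-empty compact set $D$ in the product topology. Write $\eta\leq\xi$ if
for every $n$ some path outside $B_n$ leads from a vertex of $\eta$ to a
vertex of $\xi$. This is a preorder on $D$, and the sets
$\{\eta:\eta\leq\xi\}$ are closed. By compactness and Zorn's lemma there is
a $\xi\in D$ such that $\eta\leq\xi$ implies $\xi\leq\eta$.

Suppose that infinitely many $\xi_i$ receive an edge from a vertex
$u_i\neq\xi_{i-1}$. The distance of $u_i$ from $o$ is at least $i-1$, so
shortest paths from $o$ to the $u_i$ accumulate at some $\eta\in D$. Then
$\eta\leq\xi$, and hence $\xi\leq\eta$. Thus outside every $B_n$ there is a
detour which starts on $\xi$, reaches $\eta$, and ends with a step
$u_i\to\xi_i$. Choose a sequence of detours, each outside a ball containing
the previous ones. Following $\xi$ and taking any chosen subset of the
detours gives an exit path. This path determines the subset, because the
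last step of a detour occurs neither in $\xi$ nor in another detour. We
obtain uncountably many exit paths, which is impossible since each exit
contains only countably many.

So for large $k$ all edges into $\xi_{k+1}$ come from $\xi_k$. For $t=\xi$
the quotients $\Gamma(v,t_k)/\tau_k$ are then eventually constant, and $K$
is finite for all $\beta\in R$.
\end{proof}

\end{document}
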